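\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\DeclareMathOperator{\var}{\mathsf{var}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\LL}{\mathrel{\mathcal L}}

\begin{document}
\title{Laws for unions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Oates--Powell finite basis theorem is known to fail for finite unions of groups. We prove that it holds up to embedding: every finite completely regular semigroup embeds into a finitely based finite completely regular monoid. This determines the strongly nonfinitely based regular monoids. We also extend the embedding theorem to a wide class of nonregular monoids.
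\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

All laws of a finite group follow from finitely many of them. This theorem of Sheila Oates and Martin Powell~\cite{OP64} does not extend to finite semigroups~\cite{Per69}. One might hope to retain it for the closest relatives of groups, the \emph{completely regular} semigroups, which are unions of their subgroups. Rasin~\cite{Ras82} did so when the idempotents form a subsemigroup. In general, however, the theorem fails even for completely simple semigroups \cite{Mas84,Kad18}.

When a finite semigroup has no finite identity basis, it is natural to ask whether some larger finite semigroup has one. Mikhail Volkov~\cite{Vol01} called a finite semigroup \emph{strongly nonfinitely based} if the answer is negative. For over twenty years the only examples were the inherently nonfinitely based semigroups, which Mark Sapir~\cite{Sap87} had described completely. Gusev, Olga Sapir and Volkov~\cite{GSV25} found others. Hu, Luo and Volkov \cite[Theorem~2.1]{HLV26} then showed that the triangular $n\times n$ matrices with diagonal entries $0$ and $1$ give examples over every finite semiring once $n\ge4$.

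These results supply obstructions. To find where the obstructions end, one needs a way to build finitely based finite semigroups, in the presence of arbitrary subgroups and arbitrary sandwich matrices. Our main result is of this kind.

\medskip
\noindent\emph{Every finite completely regular semigroup embeds into a finitely based finite completely regular monoid.}
\medskip

It follows that a finite regular monoid is strongly nonfinitely based exactly when it is not a union of groups. We obtain a complete answer for one further class of monoids, but not for all finite semigroups.

Section~\ref{sec:prelim} fixes terminology and states the theorems we quote. The main result is proved in Section~\ref{sec:cr}, and Section~\ref{sec:depth} carries it over to nonregular monoids. We take for granted Green's relations, elementary finite group theory, and the interpretation of group extensions by factor sets.

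\section{Preliminaries}\label{sec:prelim}

\subsection{Identities and varieties}
We work with monoid identities, so a substitution may erase variables. A monoid is finitely based as a monoid if and only if it is finitely based as a semigroup; see \cite[Section~1.2]{HLV26}. Alphabets are finite, $X^*$ is the free monoid on $X$, and $X_n:=\{x_1,\dots,x_n\}$. The \emph{content} of a word is the set of its variables. We write $F_{\mathbf V}(n)$ for the free object of rank $n$ in a variety $\mathbf V$. An identity holds in $F_{\mathbf V}(n)$ exactly when all its substitution instances in $n$ variables hold in $\mathbf V$.

For a finite monoid $M$, let $\var^{(n)}M$ be the variety defined by the identities of $M$ in at most $n$ variables. It is finitely based by Birkhoff's theorem \cite[Section~V.4]{BuSa81}, and its $n$-generated members lie in $\var M$.

If $S$ and $T$ are finite and $S\in\var T$, then $S\times T$ contains a copy of $S$ and generates $\var T$. Hence $S$ lies in a finitely based, finitely generated variety if and only if it embeds into a finitely based finite semigroup. Otherwise $S$ is \emph{strongly nonfinitely based}. It is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety.

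\subsection{Finite monoids}
The symbol $\omega$ denotes a positive integer such that $\omega$-th powers are idempotent in the monoids at hand; it may be replaced by any multiple. Thus a finite monoid is completely regular if and only if it satisfies $x\approx x^{\omega+1}$. The class $\mathbf{DS}$ consists of the finite monoids satisfying
\begin{equation}\label{eq:ds}
\bigl((xy)^\omega(yx)^\omega(xy)^\omega\bigr)^\omega\approx(xy)^\omega .
\end{equation}
We use the following standard facts; see \cite[Chapter~8]{Alm94} and \cite{PR99}. Let $A$ be completely regular or belong to $\mathbf{DS}$. Then every regular element of $A$ lies in a subgroup. For each idempotent $e$, the set $A_e:=\{a\mid e\in AaA\}$ is a submonoid, and $eA_ee$ is the maximal subgroup $H_e$ containing $e$. In a completely regular monoid, words of equal content take $\mathcal J$-related values. The value of a word is $\mathcal R$-related to that of each prefix with the same content, and dually for suffixes.

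\subsection{Quoted theorems}

\begin{prop}\label{prop:opk}
Every finite group is finitely based \textup{\cite{OP64}}, and so is every finite associative ring \textup{\cite{Kru73,Lvo73}}.
\end{prop}

Let $B$ be a finite set and $H$ a finite group. A \emph{clonoid} from $B$ to $H$ is a family of subgroups $\mathcal C_k\le H^{B^k}$, $k\ge1$, closed under renaming arguments. This means that if $c\in\mathcal C_k$ and $i_1,\dots,i_k\le l$, then the map $(b_1,\dots,b_l)\mapsto c(b_{i_1},\dots,b_{i_k})$ lies in $\mathcal C_l$.

\begin{prop}[{\cite[Section~5]{AM16}}]\label{prop:am}
The clonoids from $B$ to $H$ satisfy the descending chain condition.
\end{prop}

\begin{prop}[{\cite{Sap87}; see \cite[Proposition~4.4]{Vol00}}]\label{prop:sapir}
A finite monoid violating \eqref{eq:ds} is inherently nonfinitely based.
\end{prop}

\section{Laws for completely regular semigroups}\label{sec:cr}

\subsection{Known results and the main theorem}
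Table~\ref{tab} shows the status of the classes that concern us. None of them contains an inherently nonfinitely based semigroup~\cite{Sap87}.

\begin{table}[h]
\caption{Finite unions of groups. FB = finitely based.}\label{tab}
\begin{tabular}{|l|c|c|}\hline
Class & Always FB & Always embeds into a finite FB semigroup\\\hline
Groups & yes \cite{OP64} & yes\\
Orthodox unions of groups & yes \cite{Ras82} & yes\\
Completely simple & no \cite{Mas84,Kad18} & yes (Theorem~\ref{thm:main})\\
Completely regular & no & yes (Theorem~\ref{thm:main})\\\hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:main}
Let $M$ be a finite completely regular monoid. For all sufficiently large $n$, the finitely based variety $\var^{(n)}M$ is generated by a finite completely regular monoid. Consequently, every finite completely regular semigroup embeds into a finitely based finite completely regular monoid.
\end{thm}

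The second assertion follows from the first upon adjoining an identity element.

\begin{cor}\label{cor:regular}
For a finite regular monoid $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is strongly nonfinitely based;
\item[(b)] $M$ is inherently nonfinitely based;
\item[(c)] $M$ is not completely regular.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(c). A regular monoid in $\mathbf{DS}$ is completely regular, so Proposition~\ref{prop:sapir} gives (c)$\Rightarrow$(b). Finally, (b)$\Rightarrow$(a) since finitely generated varieties are locally finite.
\end{proof}

The difficulty in Theorem~\ref{thm:main} lies in the maps $a\mapsto eae$ from $A_e$ to $H_e$. They need not be morphisms, so the laws of $H_e$ say little about them. We therefore study \emph{arbitrary} maps from free monoids to finite groups, and prove a local-to-global theorem for them (Proposition~\ref{prop:tame}).

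\subsection{Proofs}

\subsubsection{Maps of bounded degree}
Let $\Omega=\prod_{i\in I}G_i$ be a finite product of finite groups, and let $E$ be a group. A map $\Omega\to E$ has \emph{degree at most $d$} if it is a pointwise product of any number of maps $\Omega\to E$, each depending on at most $d$ coordinates. We say the same of its restrictions to subsets of $\Omega$. Maps of degree at most $d$ are closed under products, inverses, translations of the argument, and composition with morphisms of $E$. They can also be lifted, factor by factor, through any morphism onto $E$.

The first part of the next lemma is a relative of Higman's commutator lemma \cite[Section~3.3]{Neu67}.

\begin{lem}\label{lem:degree}
Let $h\colon\Omega\to E$ have degree at most $d$, where $d\ge1$.

\emph{1.} If $E$ is nilpotent of class at most $c$ and $h$ takes values in a subgroup $E_0$, then $h$ has degree at most $cd$ as a map to $E_0$.

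\emph{2.} If $E$ is a finite $p$-group and $\lambda$ is any map from $E$ to a group of exponent dividing $p^e$, then $\lambda h$ has degree at most $d|E|p^e$.
\end{lem}

\begin{proof}
1. For $J\subseteq I$, call a map \emph{$J$-essential} if it depends only on the coordinates in $J$ and equals $1$ whenever one of them is $1$. List the subsets of $I$ as $J_1,J_2,\dots$ in order of nondecreasing size. Every map $\Omega\to E$ is uniquely a product $w_1w_2\cdots$ in which $w_s$ is $J_s$-essential. Indeed, at a point with support $J_s$ all factors after $w_s$ are trivial, and this determines the $w_s$ recursively. The recursion shows that the factors of $h$ take values in $E_0$. By uniqueness, a map depending only on the coordinates in $J$ has $w_s=1$ unless $J_s\subseteq J$.

Let $A_s$ be the group of $J_s$-essential maps with values in the term number $\max(1,\lceil |J_s|/d\rceil)$ of the lower central series of $E$. If $s<t$ and $J_u=J_s\cup J_t$, then $u\ge t$ and $[A_s,A_t]\le A_u$. So $A_s$ normalizes $\langle A_{s+1},A_{s+2},\dots\rangle$, and $A_1A_2\cdots$ is a group. It contains all maps depending on at most $d$ coordinates, and hence contains $h$. It remains to note that $A_s=1$ when $|J_s|>cd$.

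2. Write $h=\prod_j h_j$, with each $h_j$ depending on at most $d$ coordinates. Expand $\prod_j(1+(h_j-1))$ in $\mathbb F_p[E]$. The $|E|$-th power of the augmentation ideal is zero. Hence, for $b\in E$, the indicator of the set $h^{-1}(b)$ is congruent modulo $p$ to a sum $\chi_b$ of integer-valued maps, each depending on at most $d|E|$ coordinates. Then $\chi_b^{p^e}$ is congruent to this indicator modulo $p^e$, and $\lambda h=\prod_b\lambda(b)^{\chi_b^{p^e}}$.
\end{proof}

In the next two lemmas $|G_i|\le K$ for all $i$, and $p\le K$ is a prime. \emph{Bounded} means bounded by a function of $K$, independently of $|I|$. Note that the $p$-subgroups of $\Omega$ have bounded class and exponent.

\begin{lem}\label{lem:rho}
For every $p$-subgroup $P$ of $\Omega$ there is a map $\rho\colon\Omega\to P$ of bounded degree such that $\rho(1)=1$ and $\rho(ag)=a\rho(g)$ for all $a\in P$ and $g\in\Omega$.
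\end{lem}

\begin{proof}
Let $P_i$ be the projection of $P$ to $G_i$, and let $\Pi:=\prod P_i$. Right transversals of the $P_i$ that contain $1$ give a coordinatewise map $\Omega\to\Pi$ which fixes $1$ and commutes with left multiplication by $\Pi$. So it suffices to define $\rho$ on $\Pi$.

The Frattini series $\Pi=\Pi_0\ge\dots\ge\Pi_s=1$ has bounded length and elementary abelian factors. For each $k$, choose elements $y_1,\dots,y_r\in P\cap\Pi_k$ whose images form a basis of the image of $P\cap\Pi_k$ in $\Pi_k/\Pi_{k+1}$. Complete this to a basis of $\Pi_k/\Pi_{k+1}$ by the images of $z_1,\dots,z_l\in\Pi_k$. Let $A_k$ and $B_k$ consist of the products $y_1^{\alpha_1}\cdots y_r^{\alpha_r}$ and $z_1^{\beta_1}\cdots z_l^{\beta_l}$, respectively, with exponents in $\{0,\dots,p-1\}$.

Every $g_k\in\Pi_k$ is uniquely $a_kg_{k+1}b_k$ with $a_k\in A_k$, $g_{k+1}\in\Pi_{k+1}$ and $b_k\in B_k$. Starting with $g_0:=g$, we obtain a unique expression
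\[
g=a_0\cdots a_{s-1}b_{s-1}\cdots b_0 .
\]
Put $\rho(g):=a_0\cdots a_{s-1}$. Since $A_0\cdots A_{s-1}=P$, both required equalities hold.

The map $g\mapsto g_0$ has degree at most $1$. Suppose that $g\mapsto g_k$ has bounded degree as a map to $\Pi_k$. Each exponent $\alpha_j$ or $\beta_j$ is its composite with a morphism to $\mathbb F_p$. By Lemma~\ref{lem:degree}.2, the maps $g\mapsto a_k\in P$ and $g\mapsto b_k\in\Pi_k$ have bounded degree. By Lemma~\ref{lem:degree}.1, so does $g\mapsto g_{k+1}$ as a map to $\Pi_{k+1}$. Induction completes the proof.
\end{proof}

\begin{lem}\label{lem:coh}
Let a subgroup $\Gamma\le\Omega$ act on an elementary abelian $p$-group $N$ of order at most $K$, the action of an element depending only on one fixed coordinate.

\emph{1.} Every derivation $\delta\colon\Gamma\to N$ has bounded degree.

\emph{2.} Every extension of $N$ by $\Gamma$ with this action has a section whose factor set has bounded degree on $\Gamma\times\Gamma\subseteq\prod_i(G_i\times G_i)$.
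\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and take $\rho$ from Lemma~\ref{lem:rho}. The set $R:=\{t\in\Gamma\mid\rho(t)=1\}$ is a right transversal of $P$, so $|R|$ is invertible modulo $p$. Every extension of $N$ by $P$ is a $p$-group of bounded class and exponent. We write $N$ additively.

1. The maps $a\mapsto(\delta(a),a)$ and $a\mapsto(0,a)$ are morphisms $P\to N\rtimes P$. The quotient of their composites with $\rho$ is $\delta\rho$, which therefore has bounded degree as a map to $N$ by Lemma~\ref{lem:degree}.1. For $g\in\Gamma$ and $t\in R$, write $tg=\rho(tg)t'$ with $t'\in R$. Apply $\delta$ to this equality, act by $t^{-1}$, and sum over $t$. This gives
\[
|R|\,\delta(g)=\sum_{t\in R}t^{-1}\cdot\delta(\rho(tg))+g\cdot\nu-\nu,\qquad\text{where }\ \nu:=\sum_{t\in R}t^{-1}\cdot\delta(t).
\]
Every term on the right has bounded degree.

2. Let $E_P$ be the preimage of $P$ in the extension. Lift $\rho$ to a map $\sigma\colon\Omega\to E_P$ of bounded degree. On $P$ it is a section, with factor set $c_P(a,b):=\sigma(a)\sigma(b)\sigma(ab)^{-1}$.

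Suppose that $h,h'\colon\Omega\times\Omega\to P$ have bounded degree. Each factor of $\sigma$, restricted to $P$, factors through a projection of $P$ of bounded order. So $\sigma h$ has bounded degree by Lemma~\ref{lem:degree}.2. Hence $c_P(h,h')$ has bounded degree as a map to $N$, by Lemma~\ref{lem:degree}.1. It follows that the corestriction of $c_P$,
\[
(g,g')\longmapsto\sum_{t\in R}t^{-1}\cdot c_P\bigl(\rho(tg),\ \rho(tg)^{-1}\rho(tgg')\bigr),
\]
has bounded degree. It represents $|R|$ times the class of the extension \cite[Section~III.9]{Bro82}. Dividing it by $|R|$ gives the required factor set.
\end{proof}

\subsubsection{Maps to elementary abelian groups}
A map on $X^*$ is \emph{$K$-recognizable} if it is constant on the classes of a congruence of index at most $K$. A map from $X^*$ to an elementary abelian $p$-group is \emph{$K$-linear} if it is a sum of $K$-recognizable maps.

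\begin{lem}\label{lem:linear}
For each $K$ and each prime $p$ there are $n$ and $K'$ with the following property. Let $z$ be a map from some $X^*$ to a finite elementary abelian $p$-group. If $z\theta$ is $K$-linear for every morphism $\theta\colon X_n^*\to X^*$, then $z$ is $K'$-linear.
\end{lem}

\begin{proof}
We may assume that $z$ takes values in $\mathbb F_p$, and we extend it linearly to the free algebra $\mathbb F_p\langle X\rangle$. Let $\Lambda$ be the direct product of the algebras $\mathbb F_p[B]$ over all monoids $B$ of order at most $K$. By Proposition~\ref{prop:opk}, the ring $\Lambda$ has a finite identity basis. Let $D$ bound the degrees of its members, and put $n:=D+2$.

We claim that $z$ vanishes on the ideal $\mathfrak a$ generated by all values of the basic identities. Each element of $\mathbb F_p\langle X\rangle$ is a sum of words. So each such value arises by substituting words into an identity $\Psi(t_1,\dots,t_r)$ of $\Lambda$ of degree at most $D$. Let $\Psi_S$ result from setting $t_l=0$ for $l\notin S$. By inclusion--exclusion, $\Psi$ is an integer combination of the $\Psi_S$ with $|S|\le D$. For new variables $y,y'$, the polynomial $y\Psi_Sy'$ is an identity of $\Lambda$ in at most $n$ variables. It is thus annihilated by every $K$-linear map, in particular by every $z\theta$. This proves the claim.

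A polynomial killed by all unital morphisms $\mathbb F_p\langle X\rangle\to\Lambda$ has zero constant term and is an identity of $\Lambda$. It therefore lies in $\mathfrak a$. Hence $z$ is a sum of linear functionals on $\Lambda$ composed with such morphisms, and we may take $K':=|\Lambda|$.
\end{proof}

\subsubsection{Maps to arbitrary finite groups}
Let $G$ be a finite group. We call a map $f\colon X^*\to G$ \emph{$K$-tame} if it has the form $f=h\gamma$, where
\begin{itemize}
\item $\gamma=(f_i)_{i\in I}$ is a finite tuple of $K$-recognizable maps $f_i\colon X^*\to G_i$ to groups of order at most $K$;
\item $h$ is a morphism to $G$ from the subgroup $\Gamma\le\prod G_i$ generated by $\gamma(X^*)$.
\end{itemize}
There is no restriction on $|I|$. Tameness is preserved by composition with morphisms on either side.

A \emph{relation} of $f$ is a sequence of words $(\mathbf u_1,\dots,\mathbf u_r)$ such that $f(\mathbf u_1)\cdots f(\mathbf u_r)=1$. Since $\Gamma$ is finite, the morphism $h$ exists exactly when every relation of $\gamma$ is a relation of $f$. Consequently:
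\begin{equation}\label{eq:common}
\text{if all common relations of some $K$-tame maps are relations of $f$, then $f$ is $K$-tame.}
\end{equation}

\begin{prop}\label{prop:tame}
For each $K$ there are $n$ and $K'$ with the following property. Let $f$ be a map from some $X^*$ onto a finite group $G$. If $f\theta$ is $K$-tame for every morphism $\theta\colon X_n^*\to X^*$, then $f$ is $K'$-tame.
\end{prop}

\begin{proof}
The hypothesis becomes stronger as $n$ grows, and it passes to quotients of $G$. It implies that any $n$ elements of $G$ generate a subgroup in the variety $\mathbf H$ generated by the groups of order at most $K$. By Proposition~\ref{prop:opk}, $G\in\mathbf H$ once $n$ is large. Then $G$ is a quotient of a subdirect product of groups of order at most $K$. Hence the prime divisors of $|G|$ and the length of the socle series of $G$ are at most $K$.

We use induction on this length. Write the socle as a direct product $N_1\times\dots\times N_r$ of minimal normal subgroups. Then $G$ is a subdirect product of the groups $G/\prod_{j\ne i}N_j$, and by \eqref{eq:common} we may treat these separately. So we may assume that $G$ has a minimal normal subgroup $N$ such that $f\bmod N$ is $K_0$-tame, where $K_0$ comes from the induction hypothesis. Below, \emph{bounded} means bounded in terms of $K$ and $K_0$. Let $C$ be the centralizer of $N$.

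\setcounter{step}{0}
\begin{step}
\emph{The map $f\bmod C$ is $K$-recognizable, and $|G/C|\le K$.}
\end{step}

We adapt the chief centralizer law of \cite{OP64,KN66}. Call $\mathbf u$ and $\mathbf v$ congruent if $f(\mathbf{aub})C=f(\mathbf{avb})C$ for all words $\mathbf a,\mathbf b$. Suppose that $\mathbf u_0,\dots,\mathbf u_K$ are pairwise incongruent. For $i<j$, choose words such that
\[
g_{ij}:=f(\mathbf a_{ij}\mathbf u_i\mathbf b_{ij})^{-1}f(\mathbf a_{ij}\mathbf u_j\mathbf b_{ij})\notin C .
\]
The conjugates of any nontrivial element of $N$ generate $N$, so such an element fails to commute with some conjugate of $g_{ij}$. Starting from any $\nu\in N\setminus\{1\}$, we can thus choose $h_{ij}\in G$ successively so that
\[
[\nu,g_{01}^{h_{01}},g_{02}^{h_{02}},\dots,g_{K-1,K}^{h_{K-1,K}}]\ne1,
\]
where all pairs $i<j$ appear. As $f$ is onto, $\nu$ and the $h_{ij}$ are values of $f$ at certain words.

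Replace these words, and the words $\mathbf u_i,\mathbf a_{ij},\mathbf b_{ij}$, by distinct variables. There are boundedly many, so we may assume that they lie in $X_n$. The resulting commutator is trivial for every $K$-recognizable map, because two of the variables replacing $\mathbf u_0,\dots,\mathbf u_K$ fall into one class. Hence it is trivial for every $K$-tame map, contrary to the hypothesis. So our congruence has index at most $K$, which proves Step~1.

If $N$ is nonabelian, then $N\cap C=1$ and we are done by \eqref{eq:common}. So let $N$ be an elementary abelian $p$-group. It is a simple $G/C$-module, whence $|N|\le p^K$.

\begin{step}
\emph{For some bounded $K_1$, there is a $K_1$-tame map $f_0\colon X^*\to G$ that agrees with $f$ modulo $N$.}
\end{step}

Write $f\bmod N=h\gamma$ as in the definition of tameness, including $f\bmod C$ among the coordinates of $\gamma$. The group $\{(g,a)\in G\times\Gamma\mid gN=h(a)\}$ is an extension of $N$ by $\Gamma$, and $\Gamma$ acts on $N$ through that coordinate. By Lemma~\ref{lem:coh}.2 there is a section $s$ with
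\[
s(a)s(b)=c(a,b)s(ab),\qquad c=\sum\nolimits_jc_j,
\]
where each $c_j$ depends only on a set $J_j$ of coordinates of bounded size. Let $f_0(\mathbf u)$ be the $G$-component of $s(\gamma(\mathbf u))$.

Let $\gamma_j$ be the projection of $\gamma$ to $\Omega_j:=\prod_{i\in J_j}G_i$. Define a permutation $\pi_j(\mathbf u)$ of $N\times\Omega_j$, acting on the right, by
\[
(\nu,g)\longmapsto\bigl(\nu+c_j(g,\gamma_j(\mathbf u)),\ g\gamma_j(\mathbf u)\bigr).
\]
Each $\pi_j$ is recognizable with bounded index and takes values in a group of bounded order.

Let $(\mathbf u_1,\dots,\mathbf u_r)$ be a common relation of $\gamma$ and all the $\pi_j$. Put $a_k:=\gamma(\mathbf u_k)$ and $g_k:=a_1\cdots a_k$, so that $g_0=g_r=1$. Following the point $(0,1)$, we find that $\sum_kc_j(g_{k-1},a_k)=0$ for each $j$. Hence
\[
s(1)s(a_1)\cdots s(a_r)=\Bigl(\sum\nolimits_kc(g_{k-1},a_k)\Bigr)s(g_r)=s(1).
\]
So the sequence is a relation of $f_0$, and \eqref{eq:common} applies.

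\begin{step}
\emph{The map $z\colon X^*\to N$ given by $z(\mathbf u):=f(\mathbf u)f_0(\mathbf u)^{-1}$ is $K_3$-linear for some bounded $K_3$.}
\end{step}

Take any $\theta\colon X_n^*\to X^*$. Both $f\theta$ and $f_0\theta$ are $\max(K,K_1)$-tame. Write them as $h'\gamma'$ and $h'_0\gamma'$ for a single tuple $\gamma'$ that includes the coordinate $f\theta\bmod C$. Let $\Gamma'$ be the group generated by the values of $\gamma'$. Then $\delta(a):=h'(a)h_0'(a)^{-1}$ is a derivation $\Gamma'\to N$ for the action through that coordinate, and $z\theta=\delta\gamma'$.

By Lemma~\ref{lem:coh}.1, $\delta$ has bounded degree. So $z\theta$ is $K_2$-linear for a bounded $K_2$ which \emph{does not depend on $n$}. We may therefore take $n$ as large as Lemma~\ref{lem:linear} requires for $K_2$ and all primes $p\le K$. That lemma gives Step~3.

\begin{step}
\emph{The map $f$ is $K'$-tame for some bounded $K'$.}
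\end{step}

Write $z=\sum z_j$ with each $z_j$ being $K_3$-recognizable. The maps $\mathbf u\mapsto(z_j(\mathbf u),f(\mathbf u)C)$ are recognizable with bounded index and take values in the group $N\rtimes(G/C)$ of bounded order. For a common relation of these maps and $f_0$, we have
\[
f(\mathbf u_1)\cdots f(\mathbf u_r)=\Bigl(\sum\nolimits_k\bigl(f_0(\mathbf u_1)\cdots f_0(\mathbf u_{k-1})\bigr)\cdot z(\mathbf u_k)\Bigr)f_0(\mathbf u_1)\cdots f_0(\mathbf u_r)=1 .
\]
Now \eqref{eq:common} completes the induction.
\end{proof}

\subsubsection{Sandwich maps}
From here on, $M$ is a finite completely regular monoid and $\mathbf W:=\var^{(n)}M$. The variety $\mathbf W$ satisfies $x\approx x^{\omega+1}$. A \emph{sandwich map} of a finite completely regular monoid $A$ is a map
\[
X^*\to H_e,\qquad \mathbf u\mapsto e\varphi(\mathbf u)e,
\]
where $e$ is an idempotent and $\varphi\colon X^*\to A_e$ is a morphism. Since $e=(eae)^\omega$ for $a\in A_e$, it is also a sandwich map of the submonoid generated by $e$ and $\varphi(X)$.

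\begin{lem}\label{lem:sandwich}
For all large $n$, the variety $\mathbf W$ is locally finite, and there is $K'$ such that all sandwich maps of its finite members are $K'$-tame.
\end{lem}

\begin{proof}
Any $n$ elements of a subgroup of a member of $\mathbf W$ generate a group in the variety generated by the subgroups of $M$. For large $n$, the whole subgroup lies in that variety by Proposition~\ref{prop:opk}, and so is locally finite. A completely regular semigroup with locally finite subgroups is locally finite \cite{GR52,Br71}. This proves the first claim.

Next, consider a sandwich map $\mathbf u\mapsto e\varphi(\mathbf u)e$ of a finite $A\in\var M$. The monoid $A_e$ is the image of a submonoid $B$ of a finite power $M^I$. As $e$ lies in the least ideal of $A_e$, it is the image of an idempotent $e'$ in the least ideal of $B$. Lift $\varphi$ to $\varphi'\colon X^*\to B$. The map $\mathbf u\mapsto e'\varphi'(\mathbf u)e'$ takes values in the group $e'Be'$, and its coordinates are $|M|$-recognizable maps to subgroups of $M$. Hence the sandwich map is $|M|$-tame.

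Finally, let $f$ be a sandwich map of a finite member of $\mathbf W$. Enlarging the alphabet, we may assume that $f$ is onto. For every $\theta\colon X_{n-1}^*\to X^*$, the map $f\theta$ is a sandwich map of an $n$-generated submonoid, which lies in $\var M$. So Proposition~\ref{prop:tame} applies when $n$ is large.
\end{proof}

Fix such an $n$ with $n\ge|M|+4$. For a subvariety $\mathbf U\subseteq\mathbf W$, write $\mathbf u\R_{\mathbf U}\mathbf v$ if $\mathbf U$ satisfies $\mathbf u^\omega\mathbf v\approx\mathbf v$ and $\mathbf v^\omega\mathbf u\approx\mathbf u$. This means that the two words are $\mathcal R$-related in the free object of $\mathbf U$. Define $\LL_{\mathbf U}$ dually.

The next proof uses the idea of Aichinger and Mayr~\cite{AM16} of encoding an equational theory by a clonoid.

\begin{lem}\label{lem:H}
For every $\mathbf U\subseteq\mathbf W$ there is $j$ with the following property. If $\mathbf u\R_{\mathbf U}\mathbf v$ and $\mathbf u\LL_{\mathbf U}\mathbf v$, and $\mathbf u\approx\mathbf v$ holds in $F_{\mathbf U}(j)$, then it holds in $\mathbf U$.
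\end{lem}

\begin{proof}
Let $B$ be the direct product of all monoids of order at most $K'$. Combine all maps from $B$ to groups of order at most $K'$ into a single map $\beta\colon B\to H$, where $H$ is a finite direct product of such groups. A sequence $\mathbf s=(\mathbf u_1,\dots,\mathbf u_r)$ of words over $X_k$ defines a map
\[
\widehat{\mathbf s}\colon B^k\to H,\qquad \psi\mapsto\beta(\psi(\mathbf u_1))\cdots\beta(\psi(\mathbf u_r)),
\]
where $\psi\in B^k$ is read as a morphism $X_k^*\to B$. For every $K'$-tame map $f$ on $X_k^*$, the product $f(\mathbf u_1)\cdots f(\mathbf u_r)$ depends only on $\widehat{\mathbf s}$.

For $\mathbf V\subseteq\mathbf W$, let $\mathcal C_k(\mathbf V)$ consist of the maps $\widehat{\mathbf s}$ such that $\mathbf s$ is a relation of all sandwich maps on $X_k^*$ of finite members of $\mathbf V$. Relations can be concatenated, and a sandwich map composed with a substitution is again a sandwich map. So these sets form a clonoid $\mathcal C(\mathbf V)$.

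Put $\mathbf U_j:=\var F_{\mathbf U}(j)$. The clonoids $\mathcal C(\mathbf U_j)$ form a descending chain. Moreover, $\mathcal C_k(\mathbf U_j)=\mathcal C_k(\mathbf U)$ for $j>k$, because a sandwich map on $X_k^*$ lives in a $(k+1)$-generated submonoid. By Proposition~\ref{prop:am}, $\mathcal C(\mathbf U_j)=\mathcal C(\mathbf U)$ for some $j$.

Let $\mathbf u,\mathbf v$ be as in the statement. The sequence $(\mathbf u,\mathbf v,\dots,\mathbf v)$ of length $\omega$ is a relation of all sandwich maps in $\mathbf U_j$. By the choice of $j$ and Lemma~\ref{lem:sandwich}, it is a relation of all sandwich maps in $\mathbf U$. So all of these take equal values at $\mathbf u$ and $\mathbf v$. In the free object of $\mathbf U$ on the content of $\mathbf{uv}$, the two words lie in one subgroup $H_e$. Hence $\mathbf u=e\mathbf ue=e\mathbf ve=\mathbf v$ there.
\end{proof}

\subsubsection{Green's relations}
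It remains to handle $\R_{\mathbf U}$ and $\LL_{\mathbf U}$. We use the recursion on prefixes and suffixes familiar from the work of Pol\'ak~\cite{Pol85} and of Gerhard and Petrich~\cite{GP89}.

Call either relation \emph{finitely determined} if, for some $j$, any two unrelated words remain unrelated after a suitable substitution into $X_j^*$. Consider the identities $\mathbf u\approx\mathbf v$ such that $\mathbf ux\R_{\mathbf U}\mathbf vx$, where $x$ is a new variable. They are closed under substitution and left multiplication, and also under right multiplication, by way of $x\mapsto\mathbf wx$. So they form the equational theory of a subvariety $\mathbf U'\subseteq\mathbf U$.

\begin{lem}\label{lem:R}
The relation $\R_{\mathbf U}$ is finitely determined if either $xy\R_{\mathbf U}yx$ or $\LL_{\mathbf U'}$ is finitely determined.
\end{lem}

\begin{proof}
If $\mathbf U$ consists of groups, all words are related. Otherwise, words of different content are separated by a substitution in one variable. So we need only consider words $\mathbf u,\mathbf v$ of equal content. If $xy\R_{\mathbf U}yx$, then $\mathbf u\R_{\mathbf U}\mathbf{uv}\R_{\mathbf U}\mathbf{vu}\R_{\mathbf U}\mathbf v$, and we are done.

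Suppose now that $xy$ and $yx$ are unrelated, that $\LL_{\mathbf U'}$ is finitely determined, and that $\mathbf u$ and $\mathbf v$ are unrelated. If the first occurrences of some $x$ and $y$ come in different orders in $\mathbf u$ and $\mathbf v$, erase the other variables and substitute $x\mapsto xy$, $y\mapsto yx$. One image is related to $xy$ and the other to $yx$, so the images are unrelated.

Otherwise the variables first occur in the same order $y_1,\dots,y_r$ in both words. Let $\mathbf u_i$ and $\mathbf v_i$ be the prefixes preceding the first $y_i$. Since $\mathbf u\R_{\mathbf U}\mathbf u_ry_r$ and $\mathbf v\R_{\mathbf U}\mathbf v_ry_r$, there is a least $i$ such that $\mathbf u_iy_i$ and $\mathbf v_iy_i$ are unrelated. Then $\mathbf u_i\approx\mathbf v_i$ fails in $\mathbf U'$. By minimality $\mathbf u_i\R_{\mathbf U}\mathbf v_i$, and so $\mathbf u_i\R_{\mathbf U'}\mathbf v_i$.

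Apply either the assumption on $\LL_{\mathbf U'}$ or Lemma~\ref{lem:H} for $\mathbf U'$. We obtain a substitution $\theta$ into $X_j^*$, with $j$ depending only on $\mathbf U$, such that $\theta(\mathbf u_i)\approx\theta(\mathbf v_i)$ fails in $\mathbf U'$. Extend $\theta$ by sending $y_i$ to $x_{j+1}$ and erasing $y_{i+1},\dots,y_r$. Then $\theta(\mathbf u)$ and $\theta(\mathbf v)$ are related to $\theta(\mathbf u_i)x_{j+1}$ and $\theta(\mathbf v_i)x_{j+1}$, respectively, and these two words are unrelated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathbf a_1:=x_0x_1$ and $\mathbf b_1:=x_1x_0$, and let
\[
(\mathbf a_{i+1},\mathbf b_{i+1}):=\begin{cases}(x_{i+1}\mathbf a_i,\ x_{i+1}\mathbf b_i^\omega\mathbf a_i)&\text{for odd }i,\\(\mathbf a_ix_{i+1},\ \mathbf a_i\mathbf b_i^\omega x_{i+1})&\text{for even }i.\end{cases}
\]
The words $\mathbf a_i$ and $\mathbf b_i$ have equal content. We claim the following for all $\mathbf U\subseteq\mathbf W$:
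\begin{itemize}
\item if $i$ is odd and $\mathbf a_i\R_{\mathbf U}\mathbf b_i$, then $\R_{\mathbf U}$ is finitely determined;
\item if $i$ is even and $\mathbf a_i\LL_{\mathbf U}\mathbf b_i$, then $\LL_{\mathbf U}$ is finitely determined.
\end{itemize}
The case $i=1$ is in Lemma~\ref{lem:R}. Suppose that $i$ is even and $\mathbf a_{i+1}\R_{\mathbf U}\mathbf b_{i+1}$. Then $\mathbf U'$ satisfies $\mathbf a_i\approx\mathbf a_i\mathbf b_i^\omega$, so $\mathbf a_i\LL_{\mathbf U'}\mathbf b_i$. The induction hypothesis and Lemma~\ref{lem:R} now apply. The other case is dual.

Evaluate these words in $M$ in any way. For some $i\le|M|$, the values of $\mathbf a_i$ and $\mathbf a_{i+1}$ are $\mathcal J$-related. The values of $\mathbf a_{i+1}$ and $\mathbf b_{i+1}$ are then $\mathcal R$-related if $i$ is even, and $\mathcal L$-related if $i$ is odd. In either case $\mathbf a_{i+2}$ and $\mathbf b_{i+2}$ take equal values, as do all later pairs. So $M$ satisfies $\mathbf a_i\approx\mathbf b_i$ for $i=|M|+2$ and $i=|M|+3$. Since $n\ge|M|+4$, so does $\mathbf W$.

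Thus both $\R_{\mathbf W}$ and $\LL_{\mathbf W}$ are finitely determined. Together with Lemma~\ref{lem:H}, this shows that for some $j$ every identity of $F_{\mathbf W}(j)$ holds in $\mathbf W$. Hence $\mathbf W$ is generated by the finite completely regular monoid $F_{\mathbf W}(j)$.
\end{proof}

\subsection{Open problems}
The descending chain condition used in Lemma~\ref{lem:H} gives no estimate for $j$.

\begin{problem}
Can the order of the finitely based monoid in Theorem~\ref{thm:main} be bounded by a computable function of $|M|$?
\end{problem}

Corollary~\ref{cor:regular} depends on the presence of an identity element.

\begin{problem}
Which finite regular semigroups are strongly nonfinitely based?
\end{problem}

\section{Laws for nonregular monoids}\label{sec:depth}

\subsection{Results}
In a word $\mathbf{pwq}$, call the displayed factor $\mathbf w$ \emph{$k$-deep} if each of its variables occurs at least $k$ times in $\mathbf p$ and at least $k$ times in $\mathbf q$. A finite monoid is \emph{regular in depth} if, for some $k$, it satisfies
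\[
\mathbf{pwq}\approx\mathbf{pw}^{\omega+1}\mathbf q\quad\text{whenever $\mathbf w$ is $k$-deep.}
\]

\begin{thm}\label{thm:depth}
Every finite monoid that is regular in depth embeds into a finitely based finite monoid.
\end{thm}

In the following class of monoids this sufficient condition is also necessary, and it can be tested in polynomial time.

\begin{cor}\label{cor:core}
Let $M$ be a finite monoid whose regular elements form a submonoid. If $M$ satisfies \eqref{eq:ds} and
\begin{equation}\label{eq:r}
x^\omega s\,x\,t\,x^\omega\approx x^\omega s\,x^{\omega+1}t\,x^\omega,
\end{equation}
then it is not strongly nonfinitely based. If $M$ has a nonabelian subgroup, the converse holds.
\end{cor}

Whether triangular $3\times3$ matrices over a finite field might be strongly nonfinitely based is left undecided in \cite[Section~2.3]{HLV26}. Theorem~\ref{thm:depth} rules this out, so the bound $n\ge4$ in \cite[Theorem~2.1]{HLV26} cannot be lowered.

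\begin{cor}\label{cor:T3}
The monoid of upper triangular $3\times3$ matrices over a finite field is regular in depth, and hence is not strongly nonfinitely based.
\end{cor}

\subsection{Proofs}

\subsubsection{The embedding}
\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $M$ be regular in depth with parameter $k\ge1$. We write `deep' for `$k$-deep'.

For $Y\subseteq M$, let $P_Y$ be the ideal of all products in which every element of $Y$ occurs at least $k$ times as a factor. In the submonoid generated by $Y$, identify $a$ and $b$ if $gag'=gbg'$ for all $g,g'\in P_Y$. This is a congruence, and the quotient $C_Y$ is completely regular by hypothesis.

By Theorem~\ref{thm:main}, there is a finitely based variety $\mathbf C=\var C$, with $C$ finite and completely regular, that contains all the $C_Y$. We also require it to contain the two-element left and right zero semigroups with identity adjoined. Then its identities preserve content and the orders of first and of last occurrences. We take $\omega\ge k$.

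Let $\mathbf D$ be the variety defined by all identities
\begin{equation}\label{eq:move}
\mathbf{puq}\approx\mathbf{pvq},\quad\text{where $\mathbf u$ is deep and $\mathbf C$ satisfies $\mathbf u\approx\mathbf v$.}
\end{equation}
The construction of the $C_Y$ gives $M\in\mathbf D$. We show that $\mathbf D$ is finitely generated and finitely based.

\setcounter{step}{0}
\begin{step}
\emph{The variety $\mathbf D$ is finitely generated.}
\end{step}

The system \eqref{eq:move} is closed under substitution and multiplication. So two words are equal in $\mathbf D$ exactly when they are connected by replacements of the form \eqref{eq:move}. In a word, \emph{mark} the first $k$ and the last $k$ occurrences of each variable. A factor is deep exactly when it contains no mark. Hence two words are equal in $\mathbf D$ if and only if they have the same sequence of marks and their corresponding gaps between marks are equal in $\mathbf C$. In particular, $\mathbf D$ is locally finite.

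Let an identity fail in $\mathbf D$. If the sequences of marks differ, they still differ after all but two suitable variables are erased. Otherwise, the gaps between a mark of some $x$ and a mark of some $y$ take different values under a substitution $\psi$ into $C$. Identify the variables other than $x,y$ that have equal $\psi$-values. The marks of $x$ and $y$ are unaffected, and the factors between the two marks remain distinct in $\mathbf C$. So the resulting identity, which has at most $|C|+2$ variables, fails in $\mathbf D$. Thus $\mathbf D=\var F_{\mathbf D}(|C|+2)$.

\begin{step}
\emph{The variety $\mathbf D$ is finitely based.}
\end{step}

Fix a basis of $\mathbf C$ in $n\ge2$ variables, and a finite set $\Sigma$ of defining relations of the monoid $F_{\mathbf C}(n+1)$. Let $\mathbf D_0$ be defined by those identities \eqref{eq:move} in which $\mathbf u\approx\mathbf v$ lies in $\Sigma$, and each of $\mathbf p,\mathbf q$ has the form $s_0z_1s_1\cdots z_rs_r$. Here $z_1\cdots z_r$ consists of exactly $k$ copies of each variable of $\mathbf u$, and all the $s_i$ are new variables occurring once in $\mathbf{pq}$. Up to renaming, this is a finite system. It implies every identity \eqref{eq:move} in which $\mathbf u$ has at most $n+1$ variables.

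Fix an alphabet $X$. For $\mathbf u,\mathbf v\in X^*$, write $\mathbf u\equiv\mathbf v$ if $\mathbf D_0$ satisfies $\mathbf{puq}\approx\mathbf{pvq}$ whenever $\mathbf p$ and $\mathbf q$ both contain every variable of $X$ at least $k$ times. This is a congruence. To prove that $\mathbf D_0=\mathbf D$, it suffices to show that $A:=X^*/{\equiv}$ lies in $\mathbf C$. We have the following rule.
\begin{itemize}
\item[($\dagger$)] Let $\mathbf g\approx\mathbf h$ be an identity of $\mathbf C$ in at most $n+1$ variables, and let $\theta$ be a substitution into $X^*$. Suppose that each of $\mathbf a,\mathbf b\in X^*$ contains $k$ copies of $\theta(z)$ for every variable $z$ with $|\theta(z)|\ge2$, all these copies being disjoint. Then $\mathbf a\theta(\mathbf g)\mathbf b\equiv\mathbf a\theta(\mathbf h)\mathbf b$.
\end{itemize}
Indeed, we may delete the erased variables and identify those sent to the same letter. The copies of single letters are then supplied by $\mathbf p$ and $\mathbf q$.

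First we show that $\mathbf w\equiv\mathbf w^{\omega+1}$, by induction on length. For $|\mathbf w|\le1$ this follows from ($\dagger$). For $\mathbf w=y\mathbf w'z$ with $y,z\in X$, we have
\[
\mathbf w\equiv(y\mathbf w')^\omega\,y\mathbf w'z\,(\mathbf w'z)^\omega\equiv(y\mathbf w')^\omega\,\mathbf w^{\omega+1}(\mathbf w'z)^\omega\equiv\mathbf w^{\omega+1}.
\]
The outer steps use the induction hypothesis, and the middle step is ($\dagger$) for $x_1x_2x_3\approx(x_1x_2x_3)^{\omega+1}$. So $A$ is completely regular.

Next we show that $\mathbf u\equiv\mathbf v$ whenever $\mathbf C$ satisfies $\mathbf u\approx\mathbf v$, by induction on the size of the content. It suffices to treat nonempty words $\mathbf u=\theta(\mathbf g)$ and $\mathbf v=\theta(\mathbf h)$, where $\mathbf g\approx\mathbf h$ is in the basis of $\mathbf C$.

Let $x$ be the last variable to make its first appearance in $\mathbf u$, and hence in $\mathbf v$. Let $\mathbf u_0,\mathbf v_0$ be the prefixes preceding the first $x$. Erasing $x$ from $\mathbf u\approx\mathbf v$ shows that $\mathbf C$ satisfies $\mathbf v_0\approx\mathbf u_0^\omega\mathbf v_0$. So $\mathbf v_0\equiv\mathbf u_0^\omega\mathbf v_0$ by induction.

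Let $z$ be the first variable of $\mathbf g$, and hence of $\mathbf h$, whose image contains $x$. Let $\mathbf g_0,\mathbf h_0$ be the prefixes preceding the first $z$. Then $\mathbf u_0=\theta(\mathbf g_0)\mathbf w$ and $\mathbf v_0=\theta(\mathbf h_0)\mathbf w$, where $\mathbf w$ precedes the first $x$ in $\theta(z)$. In $\mathbf g\approx\mathbf h$, erase the variables that first appear after $z$, and replace $z$ by a product $st$ of new variables. This shows that $\mathbf C$ satisfies
\[
\mathbf h_0st\approx(\mathbf g_0st)^\omega\mathbf h_0st,
\]
an identity in at most $n+1$ variables. Applying ($\dagger$) to it, with $s\mapsto\mathbf w$ and $t\mapsto x$, we obtain
\[
\mathbf v_0x\equiv\mathbf u_0^\omega\cdot\mathbf v_0x\cdot(\mathbf v_0x)^\omega\equiv\mathbf u_0^\omega\cdot(\mathbf u_0x)^\omega\mathbf v_0x\cdot(\mathbf v_0x)^\omega\equiv(\mathbf u_0x)^\omega\mathbf v_0x .
\]
By symmetry, $\mathbf u_0x$ and $\mathbf v_0x$ are $\mathcal R$-related in $A$, and therefore so are $\mathbf u$ and $\mathbf v$. Dually, they are $\mathcal L$-related, so $\mathbf u^\omega\equiv\mathbf v^\omega$. A last use of ($\dagger$) gives $\mathbf u\equiv\mathbf u^\omega\mathbf u\mathbf u^\omega\equiv\mathbf u^\omega\mathbf v\mathbf u^\omega\equiv\mathbf v$.
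\end{proof}

\subsubsection{Applications}

\begin{lem}\label{lem:pump}
Let $T\in\mathbf{DS}$, and let $\mathbf p$ be a product of $|T|$ words, each containing all variables of a word $\mathbf w$. Then $\varphi(\mathbf p)\in T\varphi(\mathbf w)^\omega T$ for every substitution $\varphi$ into $T$.
\end{lem}

\begin{proof}
Two of the $|T|+1$ initial subproducts take equal values. Hence $\varphi(\mathbf p)\in TeT$, where $e$ is the $\omega$-th power of the value of a factor containing all variables of $\mathbf w$. The values of these variables lie in the submonoid $T_e$, and therefore so does $\varphi(\mathbf w)^\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:core}]
Suppose that $M$ satisfies \eqref{eq:ds} and \eqref{eq:r}. By Lemma~\ref{lem:pump} and \eqref{eq:r}, each letter $x$ of an $|M|$-deep factor may be replaced by $x^{\omega+1}$. The factor then takes regular values, which lie in subgroups. So it may be raised to the power $\omega+1$, after which we undo the replacements. Thus $M$ is regular in depth, and Theorem~\ref{thm:depth} applies.

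For the converse we follow the scheme of \cite{SV23,GSV25}: we exhibit a word whose values lie in subgroups but which no identity in few variables can change. Let $M$ have a nonabelian subgroup and lie in the variety of a finitely based finite semigroup $S$. The monoids in that variety form a finitely based monoid variety. It is generated by the direct product $T$ of the monoids $eSe$ with $e=e^2\in S$. Indeed, a finite monoid that is an image of a subsemigroup $B$ of a finite power of $S$ is also an image of $eBe$ for some idempotent $e\in B$.

By Proposition~\ref{prop:sapir}, $T$ satisfies \eqref{eq:ds}, and hence so does $M$. Suppose that $M$ violates \eqref{eq:r}; then so does $T$. Let $T$ have a basis in $n$ variables.

Put $k:=|T|$ and $b:=n+1$, and choose a prime $q>2b^k$. Use the residues modulo $q$ as variables, and define
\[
\mathbf w:=a_0a_1\cdots a_{kq},\qquad a_0:=0,\quad a_{i+1}:=a_i+b^{\lfloor i/q\rfloor}.
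\]
This word is a product of $k$ words of full content. By Lemma~\ref{lem:pump}, its values lie in subgroups, so $T$ satisfies $\mathbf w\approx\mathbf w^{\omega+1}$.

If $i<j\le i+n$, then $a_j-a_i$ is represented by an integer between $0$ and $q/2$, exclusive. Its digits in base $b$ count the steps of each size between positions $i$ and $j$. If two sizes occur, the digits determine $i$ and $j$. If only one occurs, the digits and $a_i$ determine them. Thus $a_i\ne a_j$, and no other pair of positions at distance at most $n$ carries the same two letters.

Since $\mathbf w\approx\mathbf w^{\omega+1}$ follows from the basis, $T$ satisfies a nontrivial identity $\mathbf u\approx\mathbf v$ in at most $n$ variables such that a nonerasing substitution maps $\mathbf u$ onto a factor of $\mathbf w$. Factors of length two do not repeat in $\mathbf w$, so repeated variables of $\mathbf u$ are mapped to letters. We may assume that distinct repeated variables have distinct images. Add new linear variables at both ends of the identity, and call the factors between consecutive linear variables \emph{blocks}. By the preceding paragraph, each block of $\mathbf u$ consists of at most $n$ distinct variables, each occurring once, and two variables share at most one block.

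As $T$ violates \eqref{eq:r}, it is noncommutative and satisfies no nontrivial identity $x^i\approx x^j$ with $i\le1$. So $\mathbf u$ and $\mathbf v$ have the same content and the same linear variables, in the same order.

Suppose that some $x$ occurs a different number of times in two corresponding blocks, say $i$ and $i+d$ times with $d>0$. Then $i\le1$. Erase all variables except $x$ and the linear variables $s,t$ bounding these blocks, and multiply by suitable powers of $x$. We get an identity
\[
x^\omega s\,x^it\,x^\omega\approx x^{\omega+\alpha}s\,x^{i+d}t\,x^{\omega+\beta}.
\]
Iterating it $\omega$ times yields $x^\omega sx^itx^\omega\approx x^\omega sx^{i+\omega}tx^\omega$, which implies \eqref{eq:r}. This is impossible, so $\mathbf v$ arises from $\mathbf u$ by rearranging blocks.

Choose $x,y$ whose order is reversed in some block, and erase all other variables. No other block contains both, so we get an identity $\mathbf pxy\mathbf q\approx\mathbf pyx\mathbf q$. It fails in the nonabelian subgroup of $M$, a contradiction.
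\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T3}]
Let $\mathbf w$ be $1$-deep in $\mathbf{pwq}$, and let $P,W,Q$ be the values of these three words. Put $F:=1-W^\omega$, where $1$ is the identity matrix. The matrix $D:=W-W^{\omega+1}$ is strictly upper triangular, and $D=FDF$.

If $W_{11}=0$ then $P_{11}=0$, and otherwise $F_{11}=0$. In either case the first column of $PF$ is zero. Similarly, the last row of $FQ$ is zero. Every nonzero entry of $D$ lies in the first row or in the last column. Hence $PDQ=(PF)D(FQ)=0$, that is, $PWQ=PW^{\omega+1}Q$.
\end{proof}

\section*{Conclusion}
For finite unions of groups, the lack of a finite basis is never permanent: it disappears in a suitable larger finite union of groups. For finite regular monoids this leaves two possibilities. Either the monoid embeds into a finitely based finite monoid, or it lies in no finitely based locally finite variety. Whether strong nonfinite basedness is decidable for arbitrary finite semigroups remains open. Proposition~\ref{prop:tame} makes no regularity assumption, and it may help to handle the subgroups in that general problem.

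\end{document}
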